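\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ov}[thm]{Overview}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
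\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Nondegenerate solutions of the associative Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nondegenerate unitary solutions $r(u,v)$ of the associative Yang-Baxter equation for $\mathrm{Mat}_n(\C)$, with no hypothesis on their behavior at $u=0$. Up to equivalence, a solution is independent of $v$, elliptic, trigonometric, or rational. The first three types are given by closed formulas. The trigonometric solutions are indexed by Belavin-Drinfeld data involving an arbitrary permutation, multiplicities, and holonomy matrices; those of Schedler and Polishchuk have a cyclic permutation and all multiplicities one. The rational solutions are reduced to finite-dimensional linear algebra, and we determine which rational classical $r$-matrices have an associative lift. Finally, every nondegenerate unitary solution of the form $1\ot1/u+O(1)$ is shown to satisfy the quantum Yang-Baxter equation.
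\end{abstract}

\maketitle

\section{Introduction}

Let $A=\mathrm{Mat}_n(\C)$, and let $r(u,v)$ be a meromorphic function near $(0,0)$ with values in $A\ot A$. The \emph{associative Yang-Baxter equation} (AYBE), due to Polishchuk \cite{P1} and in its constant form to Aguiar \cite{Ag}, reads
\begin{multline}\label{aybe}
r^{12}(-u',v)r^{13}(u+u',v+v')-r^{23}(u+u',v')r^{12}(u,v)\\+r^{13}(u,v+v')r^{23}(u',v')=0.
\end{multline}
An \emph{associative $r$-matrix} is a solution which is \emph{unitary}, that is, $r^{21}(-u,-v)=-r(u,v)$. It is \emph{nondegenerate} if the tensor $r(u,v)$ is nondegenerate for generic $(u,v)$.

For the classical Yang-Baxter equation (CYBE), Belavin and Drinfeld \cite{BD} proved that a nondegenerate solution is elliptic, trigonometric or rational, and they listed the first two kinds. Stolin \cite{St} reduced the third kind to finite-dimensional data. For the AYBE, the corresponding theory has been developed under the additional hypothesis
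\begin{equation}\label{laur}
r(u,v)=\frac{1\ot1}{u}+r_0(v)+O(u).
\end{equation}
If $\pr$ is the projection onto traceless matrices, then $\bar r_0=(\pr\ot\pr)r_0$ solves the CYBE, so that \cite{BD} can be applied. Schedler \cite{Sch} classified the solutions with $r_0(v)=(\tilde r+e^v\tilde r^{21})/(1-e^v)$, for $\tilde r$ a constant Belavin-Drinfeld $r$-matrix, and found that they satisfy the quantum Yang-Baxter equation (QYBE). Polishchuk \cite{P1,P2} treated all elliptic and trigonometric $\bar r_0$. He also proved the QYBE whenever $\bar r_0$ has a period or has no infinitesimal symmetries.

This leaves two problems. First, \eqref{laur} is a real restriction. It follows from a stronger form of nondegeneracy \cite{LP}, but Burban and Henrich \cite{BH} constructed nondegenerate elliptic solutions which violate it. Second, even under \eqref{laur}, the rational case has remained open. There are examples \cite{BK,H} and a geometric description by orders on curves \cite{P3}, and the equation without the variable $u$ is treated in \cite{Ab2}. The classification is recorded as unknown in \cite{MMZ}.

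In this paper we address both problems. We show that the poles of $r(u,\cdot)$, if there are any, form a lattice of rank $2$, $1$ or $0$ in $\C$, and we describe all solutions in each case. In the trigonometric case three new features appear. The cyclic permutation of \cite{Sch,P2} becomes an arbitrary permutation, each cycle has its own scale in $u$, and each cycle carries a holonomy matrix of arbitrary size. In the rational case we obtain an analogue of Stolin's theorem. We then prove that \eqref{laur} always implies the QYBE, and we decide which trigonometric solutions satisfy the QYBE.

\begin{rem}
Without \eqref{laur} there need not be a classical limit, so we argue with the AYBE directly. Several of the tools are borrowed. Constructing a curve from a ring of multipliers follows \cite{Ab1,P3}. The Cayley transform and the generalized eigenspaces in \S\ref{trigsec} are modeled on \cite{BD}, and pairs of parabolic subalgebras with isomorphic Levi factors are used in \cite{P4} to realize the known trigonometric solutions. The use of a maximal order in \S\ref{ratsec} is Stolin's idea. What is new is that we work with a whole family of subspaces, multiplicative in $u$, rather than with one subalgebra.
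\end{rem}

\begin{rem}
In the rational case our answer is a reduction to linear algebra and not a list. No list with finitely many parameters exists (Example \ref{wild}). Also, we do not determine all equivalences among the solutions in our normal forms.
\end{rem}

\section{Background}

\begin{ov}
We rewrite the AYBE in operator form, fix the notion of equivalence, and recall the results of \cite{P2} that we use. The numbering refers to the arXiv version of \cite{P2}.
\end{ov}

\subsection{The AYBE in operator form}
Let $P=\sum e_{ij}\ot e_{ji}$, and write
\[
r(u,v)=(\rho_u(v)\ot\id)P,\qquad \rho_u(v)\in\End(A).
\]
Nondegeneracy means that $\rho_u(v)$ is generically invertible. If $*$ denotes the adjoint for the form $\tr(XY)$, unitarity becomes
\begin{equation}\label{un}
\rho_u(v)^*=-\rho_{-u}(-v).
\end{equation}
Pair the second and third factors of \eqref{aybe} with $X,Y\in A$, and put $s=-u'$, $t=u+u'$, $v=x-y$, $v'=y-y'$. Given \eqref{un}, the AYBE is then equivalent to
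\begin{multline}\label{op}
\rho_s(x-y)X\cdot\rho_t(x-y')Y=\rho_{s+t}(x-y)\bigl(X\cdot\rho_t(y-y')Y\bigr)\\+\rho_{s+t}(x-y')\bigl(\rho_s(y'-y)X\cdot Y\bigr).
\end{multline}

\begin{prop}[{\cite[Proposition 1.1, Lemmas 1.2, 1.3, 1.5]{P2}}]\label{pole}
Let $r$ be a nondegenerate associative $r$-matrix. Either $r$ has a simple pole along $v=0$ with residue $cP$, $c\in\C^*$, or it has no pole there and $\rho_u(0)=(cu+\ad a)^{-1}$ with $c\in\C^*$, $a\in A$. The second case is incompatible with \eqref{laur} when $n>1$. For every $a\in A$, the operator $(u+\ad a)^{-1}$ defines an associative $r$-matrix.
\end{prop}

\subsection{Equivalence}
An \emph{infinitesimal symmetry} of $r$ is an element $b\in A$ such that $\ad b$ commutes with all $\rho_u(v)$. As in \cite[Theorem 0.1]{P2}, \emph{equivalence} is generated by the following transformations, which preserve nondegenerate associative $r$-matrices. Here $b$ is an infinitesimal symmetry.
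\begin{itemize}
\item[(E1)] Conjugation by $g\ot g$ for $g\in GL_n(\C)$, and $r\mapsto c\,r(c'u,c''v)$ with $cc'c''\ne0$.
\item[(E2)] $\rho_u(v)\mapsto e^{\lambda uv}e^{v\ad b}\rho_u(v)$, with $\lambda\in\C$.
\item[(E3)] $r\mapsto(e^{ub}\ot1)\,r\,(1\ot e^{-ub})$.
\end{itemize}
We say that $r$ is of \emph{Laurent type} if a constant multiple of it satisfies \eqref{laur}. This property is invariant under equivalence.

\subsection{The QYBE}
By the QYBE we mean, for fixed $u$,
\begin{equation}\label{qybe}
r^{12}(u,v)r^{13}(u,v+v')r^{23}(u,v')=r^{23}(u,v')r^{13}(u,v+v')r^{12}(u,v).
\end{equation}

\begin{prop}\label{qcrit}
Let $r$ be a nondegenerate associative $r$-matrix.

(i) The QYBE holds iff $\Sigma(u,v)=r(u,v)r(-u,v)$ is a scalar. In particular, its validity is invariant under equivalence.

(ii) If \eqref{laur} holds and $\frac d{dv}(r_0-\bar r_0)$ is a scalar, then the QYBE holds.
\end{prop}
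\begin{proof}
Part (ii) is contained in \cite[Theorem 1.4]{P2}. By \cite[Lemma 1.6]{P2}, the difference of the two sides of \eqref{qybe} equals both
\[
\Sigma^{23}(u,v')r^{13}-r^{13}\Sigma^{23}(-u,v')\quad\text{and}\quad r^{13}\Sigma^{12}(-u,v)-\Sigma^{12}(u,v)r^{13},
\]
where $r^{13}=r^{13}(2u,v+v')$. By nondegeneracy, these vanish iff $\Sigma(u,v)=\Sigma(-u,v)$ and this element commutes with $1\ot A$ and $A\ot1$. If $\Sigma$ is a scalar, it is even in $u$, as one sees by taking traces. Finally, (E2) and (E3) change $\Sigma$ only by a conjugation.
\end{proof}

\section{Statement of the main theorem}

\begin{ov}
We construct elliptic, trigonometric and rational solutions. The main theorem says that (1) together with the $v$-independent ones they exhaust the nondegenerate associative $r$-matrices. It then describes (2) trigonometric and rational solutions of Laurent type and (3) the relation with the QYBE.
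\end{ov}

\begin{defe}\label{elldef}
An \emph{elliptic datum} consists of $\omega\in\C$ with $\operatorname{Im}\omega>0$ and commuting automorphisms $\sigma_1,\sigma_2$ of $A$. Write $\sigma_1=e^{2\pi i\alpha}$ and $\sigma_2=e^{2\pi i\beta}$, where $\alpha$ is a polynomial in $\sigma_1$ and $\beta$ is a polynomial in $\sigma_2$. Let $\vartheta$ be the odd theta function of $\Z+\omega\Z$, and let $\phi(u,v)=\frac{\vartheta'(0)\vartheta(u+v)}{\vartheta(u)\vartheta(v)}$. Using functional calculus, set
\begin{equation}\label{ell}
\rho_u(v)=e^{2\pi iv\alpha}\,\phi(u+\omega\alpha-\beta,\,v).
\end{equation}
\end{defe}

\begin{defe}\label{bddef}
A \emph{generalized associative BD structure} consists of
\begin{itemize}
\item[(i)] a decomposition $\C^n=\bigoplus_{i\in\Z/N}V_i$ into nonzero subspaces;
\item[(ii)] a permutation $C$ of $\Z/N$ and $T\in GL_n(\C)$ with $T(V_i)=V_{C(i)}$;
\item[(iii)] a subset $\Gamma_1\subset\Z/N$ containing no orbit of $C$, such that $C(i+1)=C(i)+1$ for all $i\in\Gamma_1$;
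\item[(iv)] numbers $h_i\in\C$, $i\in\Z/N$, with $h_i=h_{i+1}$ for $i\in\Gamma_1$, whose sum over each orbit of $C$ is nonzero.
\end{itemize}
Put $A_{ij}=\Hom(V_j,V_i)$ and $A^{(m)}=\bigoplus_iA_{i,i+m}$. Let $P_m$ be the component of $P$ in $A^{(m)}\ot A^{(-m)}$. Define $\tau_u\in\End(A)$ on $X\in A_{i,i+m}$, $0\le m<N$, by
\[
\tau_u(X)=\begin{cases}e^{h_iu}\,TXT^{-1},&\text{if }m=0\text{ or }i,i+1,\dots,i+m-1\in\Gamma_1,\\0,&\text{otherwise.}\end{cases}
\]
By (iii), $\tau_u$ is nilpotent on $A^{(m)}$ for $0<m<N$. By (iv), $1-\tau_u$ is generically invertible on $A^{(0)}$. With $q_m(u)=\bigl(\tau_u(1-\tau_u)^{-1}\ot\id\bigr)P_m$, set
\begin{equation}\label{trig}
r(u,v)=\sum_{m=0}^{N-1}e^{mv/N}\Bigl(\frac{P_m}{e^v-1}-q_m(u)\Bigr)+\sum_{m=1}^{N-1}e^{-mv/N}q_m^{21}(-u).
\end{equation}
\end{defe}

\begin{ntn}
Put $w=x^{-1}$. Let $\bA=A[\eps]/(\eps^2)$, with the form $\langle f,g\rangle=$ the coefficient of $\eps$ in $\tr(fg)$. For a diagonal matrix $d$ with entries in $\{0,1\}$, let $\cM_d=x^dA[w]x^{-d}$. Define a homomorphism $\cM_d\to\bA$ by $f\mapsto\bar f=x^{-d}fx^d\bmod w^2$, where $\eps$ is the class of $w$. It maps $\cM_d\cap A[x]$ isomorphically onto the subalgebra
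\[
\bD_d=\mathfrak n^\perp\oplus\eps\mathfrak n,\qquad \mathfrak n=dA(1-d),
\]
where $\mathfrak n^\perp\subset A$ is a parabolic subalgebra. We have $\bD_d^\perp=\bD_d$ in $\bA$.
\end{ntn}

\begin{defe}\label{ratdef}
A \emph{rational datum} consists of such a matrix $d$, an element $\eta\in\eps d+\bD_d$, and a holomorphic family of subspaces $L_u\subset\bA$, defined for small $u$, with
\[
L_sL_t\subset L_{s+t},\qquad L_u^\perp=L_{-u},\qquad[\eta,L_u]\subset L_u,\qquad L_u\oplus\bD_d=\bA\ \ (u\ne0).
\]
Let $p\in\cM_d\cap A[x]$ satisfy $\bar p=\eta-\eps d$, and let $G(x)$ solve $G'=Gp$, $G(0)=1$. Set
\begin{equation}\label{rat}
\rho_u(x)X=G(x)f(x)G(x)^{-1},
\end{equation}
where $f$ is the unique element of $X/x+(\cM_d\cap A[x])$ with $\bar f\in L_u$.

An \emph{associative Stolin pair} $(d,L)$ consists of $d$ and a subalgebra $L\subset\bA$ with $L^\perp=L$ and $L\cap\bD_d=\C1$. Then $L+\bD_d=1^\perp$, which does not contain $\eps$. So there is an element $\eta\in(\eps d+\bD_d)\cap(L+\C\eps)$, unique up to adding a scalar. To $(d,L)$ we attach this $\eta$ and the family $L_u=(1+u\eps/n)L$.
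\end{defe}

\begin{thm}\label{mt}
(1) The following are nondegenerate associative $r$-matrices:
\begin{itemize}
\item[(a)] $\rho_u(v)=(u+\ad a)^{-1}$, for $a\in A$;
\item[(b)] the solution \eqref{ell} of an elliptic datum;
\item[(c)] the solution \eqref{trig} of a generalized associative BD structure;
\item[(d)] the solution \eqref{rat} of a rational datum.
\end{itemize}
Every nondegenerate associative $r$-matrix is equivalent to a solution of exactly one of these four types. In type (d) one can take $G$ polynomial, so that $r-P/v$ is a polynomial in $v$.

(2a) The solution \eqref{trig} is of Laurent type iff $C$ is transitive and $N=n$.

(2b) Every associative Stolin pair gives a rational datum whose solution satisfies \eqref{laur}. Every solution of type (d) and of Laurent type is equivalent to one of these.

(3a) Every nondegenerate associative $r$-matrix of Laurent type satisfies the QYBE.

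(3b) The solution \eqref{trig} satisfies the QYBE iff $C$ is transitive and $T^N$ is a scalar.
\end{thm}

The next statement is the rational counterpart of the lifting criteria in \cite{Sch,P2}.

\begin{cor}\label{lift}
Let $n>1$, and let $\bar r(v)=(\pr\ot\pr)P/v+(\text{polynomial in }v)$ be a unitary solution of the CYBE for $\mathfrak{sl}_n$, with associated operator $\bar\rho(v)$. Let $\overline W\subset\mathfrak{sl}_n[x^{\pm1}]$ be spanned by the functions $\bar\rho(x)X$, $X\in\mathfrak{sl}_n$, and all their derivatives. Then $\bar r=\bar r_0$ for some nondegenerate associative $r$-matrix satisfying \eqref{laur} iff $\overline W\oplus\C\oplus w^2\C[w]$ is closed under matrix multiplication.
\end{cor}

\begin{rem}
If $N=n$, $C$ is transitive, $T$ is its permutation matrix and $h_i=1/n$, then \eqref{trig} is the formula of \cite[Theorem 0.1]{P2}, which contains the solutions of \cite{Sch} up to equivalence. In type (b), the solutions of \cite{P1} arise when $\sigma_1,\sigma_2$ fix only the scalars, and those of \cite{BH} when $\sigma_1=\id$.
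\end{rem}

\begin{exam}
Take $n=N=2$, $C=\id$ and $\Gamma_1=\emptyset$. For any $h_1,h_2\ne0$ we get
\[
r(u,v)=\frac12\sum_{i=1}^2\Bigl(\coth\frac v2+\coth\frac{h_iu}2\Bigr)e_{ii}\ot e_{ii}+\frac{e_{12}\ot e_{21}+e_{21}\ot e_{12}}{2\sinh(v/2)}.
\]
At the other extreme, if $N=1$ and $T$ is a Jordan block, then $r$ has a pole of order $2n-1$ at $u=0$.
\end{exam}

\begin{exam}\label{wild}
For every odd meromorphic germ $f$, the function $P/v+f(u)\,e_{12}\ot e_{12}$ is a nondegenerate associative $r$-matrix. Indeed, the terms of \eqref{aybe} quadratic in $f$ vanish and the linear ones cancel in pairs. (The case $f=u^{-k}$ is noted in \cite{P2}.) So type (d) contains arbitrary functions. Theorem \ref{mt} shows that the other three types do not.
\end{exam}

\section{Proof of the main theorem}

\begin{ov}
In \S\ref{presec} we treat solutions with no pole at $v=0$ and encode the others by families of subspaces. In \S\ref{latsec} we construct the lattice of poles and settle the elliptic case. The trigonometric and rational cases occupy \S\ref{trigsec} and \S\ref{ratsec}, which finish part (1). Parts (2) and (3) are proved in \S\ref{lastsec}.
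\end{ov}

\subsection{Proof of Theorem \ref{mt}, part (1): preliminaries}\label{presec}
Throughout, $\Delta$ is a small punctured disc around $u=0$. Identities in $s,t$ are understood for $s,t,s+t\in\Delta$.

\begin{lemma}\label{fe}
(i) Let $B,B'$ be finite-dimensional unital algebras. Let $\Theta_u:B\to B'$ be linear, meromorphic on $\Delta$, generically bijective, and such that $\Theta_s(X)\Theta_t(Y)=\Theta_{s+t}(XY)$. Then $\Theta_u(X)=\theta(e^{uh}X)$ for an algebra isomorphism $\theta$ and a central $h\in B$.

(ii) Let $D_u\in\End(A)$, $u\in\Delta$, be any family with $D_{s+t}(XY)=D_s(X)Y+XD_t(Y)$. Then $D_u=\lambda(u)+\ad b$, where $b\in A$ and $\lambda$ is an additive scalar function.
\end{lemma}
\begin{proof}
(i) With $\kappa(s)=\Theta_s(1)$ we have $\kappa(s)\Theta_t(Y)=\Theta_{s+t}(Y)=\Theta_t(Y)\kappa(s)$. So $\kappa(s)$ is central and invertible, and $\kappa(s+t)=\kappa(s)\kappa(t)$. Hence $\kappa$ is an exponential, and $\kappa(u)^{-1}\Theta_u$ is constant and multiplicative.

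(ii) In the same way $\lambda(s)=D_s(1)$ is central and $D_{s+t}=\lambda(s)+D_t$. So $\lambda$ is additive, and $D_u-\lambda(u)$ is a constant derivation of $A$.
\end{proof}

\begin{lemma}\label{nopole}
A nondegenerate associative $r$-matrix with no pole along $v=0$ is equivalent to one of type (a).
\end{lemma}
\begin{proof}
By Proposition \ref{pole} we may assume $\rho_u(0)=(u+\ad a)^{-1}$. Put $y=y'=0$ in \eqref{op} and compare with the same identity at $x=0$. This shows that, for each small $x$, the family $\rho_u(x)\rho_u(0)^{-1}$ satisfies Lemma \ref{fe}(i). So
\[
\rho_u(x)=e^{g(x)u}\psi(x)(u+\ad a)^{-1},\qquad\psi(x)\in\Aut A,
\]
with $g$ and $\psi$ holomorphic. Each of the three terms of \eqref{op} is now an exponential in $(s,t)$ times a nonzero rational function. The three exponentials must therefore agree, which gives $g(x-y')=g(x-y)+g(y-y')$. So $g$ is linear, and we remove it by (E2).

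The leading part of \eqref{op} as $s,t\to\infty$ has the form $\frac{F_1}{st}=\frac{F_2}{(s+t)t}+\frac{F_3}{(s+t)s}$, with $F_j$ independent of $s,t$. Thus $F_1=F_2$, which says that $\psi(x-y')=\psi(x-y)\psi(y-y')$. Hence $\psi(x)=e^{x\ad b}$. By \eqref{un}, $\psi(x)$ commutes with $\ad a$. So $b$ is an infinitesimal symmetry, and (E2) removes $\psi$.
\end{proof}

From now on $r$ has a pole along $v=0$, and we normalize $\rho_u(x)=\id/x+O(1)$. The Laurent coefficients of $\rho_u(x)$ at $x=0$ are holomorphic on $\Delta$ and meromorphic at $u=0$. With $\partial=d/dx$, put
\[
W_u=\operatorname{span}\{\partial^k\rho_u(x)X\mid k\ge0,\ X\in A\}\subset A((x)),\qquad u\in\Delta.
\]
This is a $\partial$-stable complement to $A[[x]]$, and $\rho_u(x)X$ is its unique element with principal part $X/x$. On $A((x))$ we use the form $\langle f,g\rangle=\Res_{x=0}\tr(fg)\,dx$.

\begin{lemma}\label{W}
A meromorphic function $\rho_u(x)=\id/x+O(1)$ defines an associative $r$-matrix iff $W_sW_t\subset W_{s+t}$ and $\langle W_u,W_{-u}\rangle=0$.
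\end{lemma}
\begin{proof}
Integrating $\tr(\rho_u(x-y)X\cdot\rho_{-u}(x-y')Y)$ over a small circle enclosing $y$ and $y'$ gives $2\pi i$ times
\[
\tr(X\cdot\rho_{-u}(y-y')Y)+\tr(\rho_u(y'-y)X\cdot Y).
\]
Expanding in $y,y'$ shows that orthogonality is equivalent to \eqref{un}.

Now expand \eqref{op} in $y,y'$. The coefficients of the left side span $W_sW_t$. The right side has no pole at $y=y'$, and its coefficients lie in $W_{s+t}$. So \eqref{op} implies the inclusion. Conversely, the residues of the two sides agree along $x=y$ and along $x=y'$, so their difference is holomorphic near the origin. Given the inclusion, its coefficients lie in $W_{s+t}\cap A[[x]]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, part (1): the lattice of poles}\label{latsec}

\begin{ov}
The scalar series which preserve all $W_u$ are functions on a curve with a regular vector field. The spaces $W_u$ give flat bundles on this curve, and these continue $\rho_u$ to all of $\C$.
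\end{ov}

Let $Z=\{\zeta\in\C((x))\mid\zeta W_u\subset W_u\text{ for all }u\in\Delta\}$. Let $K$ be its field of fractions and $\tilde Z$ its integral closure.

\begin{lemma}\label{curve}
The field $K$ is the function field of a smooth projective curve $E$, on which $\partial$ is a regular vector field. The complement of the zeros of $\partial$ is $\C/\Lambda$ for a discrete subgroup $\Lambda\subset\C$, and $K\subset\C((x))$ is Laurent expansion at $0$. The ring $\tilde Z$ consists of the functions regular on $E\setminus\{0\}$. Each $W_u$ is a finitely generated $Z$-module of rank $n^2$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the algebra of all $f\in A((x))$ with $fW_u\subset W_u$ for every $u\in\Delta$. For fixed $f$ this condition is analytic in $u$, so it suffices to check it on an open set. Hence $W_sW_{-s}\subset\mathcal O$ by Lemma \ref{W}. In particular, for all $X\in A$ and $k\ge2$, the algebra $\mathcal O$ has an element with leading term $Xx^{-k}$.

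By \cite{F} there is a multilinear noncommutative polynomial which takes scalar values on $n\times n$ matrices and is not identically zero on them. Evaluating it on the above elements shows that $Z$ has elements with a pole of any sufficiently large order. On the other hand, $Z\cap\C[[x]]=\C$, because $\zeta\in Z\cap x\C[[x]]$ gives $\zeta\rho_u(x)1\in W_u\cap A[[x]]=0$.

Fix $\zeta\in Z$ with a pole of order $m>0$. By leading terms, $Z$ and $W_u$ are free over $\C[\zeta]$, of ranks $m$ and $mn^2$. So $K$ is the function field of a curve $E$, and $W_u$ has rank $n^2$ over $Z$. The order in $x$ defines a point $o\in E$. Since $[K:\C(\zeta)]=m$, this is the only pole of $\zeta$, so $\tilde Z$ is the ring of functions on $E\setminus\{o\}$.

The derivation $\partial$ preserves $Z$. By Seidenberg's theorem \cite{Se} (a derivation of a noetherian domain containing $\mathbb Q$ preserves its integral closure), it preserves $\tilde Z$. It is regular and nonzero at $o$. So $E$ is either an elliptic curve, or $\mathbb P^1$ with a vector field having two simple zeros or one double zero. In each case the flow of $\partial$ from $o$ identifies the complement of the zeros with some $\C/\Lambda$.
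\end{proof}

\begin{lemma}\label{cont}
The function $\rho_u(x)$ extends meromorphically to $\Delta\times\C$, with poles exactly at $x\in\Lambda$. There are homomorphisms $\lambda:\Lambda\to\C$ and $\sigma:\Lambda\to\Aut A$ with
\begin{equation}\label{qp}
\rho_u(x+\gamma)=e^{\lambda(\gamma)u}\sigma_\gamma\,\rho_u(x)=e^{\lambda(\gamma)u}\rho_u(x)\,\sigma_\gamma,\qquad\gamma\in\Lambda.
\end{equation}
If $\Lambda=2\pi i\Z$, then $\rho_u(x)$ grows at most exponentially in horizontal strips.
\end{lemma}
\begin{proof}
The module $\tilde ZW_u$ is a vector bundle of rank $n^2$ on $E\setminus\{0\}$. Extend it over $0$ by the stalk $KW_u\cap A[[x]]$. If $\pi\in K$ has a simple zero at $0$, the elements $\pi\rho_u(x)e_{ij}$ form a basis of this stalk, so evaluation at $x=0$ identifies the fiber with $A$.

The operator $\partial$ is a holomorphic connection on this bundle over $\C/\Lambda$. Pull the bundle back to $\C$ and trivialize it by horizontal sections. A section $f$ regular at $0$ becomes the $A$-valued function whose derivatives at $0$ are the $(\partial^kf)(0)$, that is, the series $f$ itself. So every $f\in W_u$ extends to a meromorphic function on $\C$ with poles only in $\Lambda$. It satisfies $f(x+\gamma)=M_u(\gamma)f(x)$, where $M_u:\Lambda\to GL(A)$ is the monodromy.

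To control the dependence on $u$, take $\zeta$ and $m$ as above. Since $\zeta\rho_u(x)X\in W_u$,
\[
\zeta(x)\rho_u(x)=\sum_{k=0}^m\partial^k\rho_u(x)\,c_k(u),\qquad c_k(u)\in\End(A).
\]
The $c_k(u)$ are read off from principal parts. So they are holomorphic on $\Delta$, and $c_m$ is a nonzero constant scalar. This is a linear differential equation with coefficients holomorphic on $\Delta\times(\C\setminus\Lambda)$, and hence $\rho$ is holomorphic there. Consequently $M_u(\gamma)=\Res_{x=\gamma}\rho_u(x)$ is holomorphic in $u$. If $\Lambda=2\pi i\Z$, then $\zeta$ is bounded for $|\re x|\ge1$, and Gronwall's inequality gives the growth bound.

The inclusion $W_sW_t\subset W_{s+t}$ gives $M_s(\gamma)(X)\,M_t(\gamma)(Y)=M_{s+t}(\gamma)(XY)$. Lemma \ref{fe}(i) now yields the first equality in \eqref{qp}. The second follows from it by \eqref{un}, since $\sigma_\gamma^*=\sigma_\gamma^{-1}$.
\end{proof}

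Equivalences preserve the absence of poles in $v$, and they preserve the rank of $\Lambda$. In types (b), (c), (d) this rank is $2$, $1$, $0$. So the four types are mutually exclusive.

\begin{lemma}\label{elll}
Formula \eqref{ell} defines an associative $r$-matrix. If $\Lambda$ has rank $2$, then $r$ is equivalent to a solution of this form.
\end{lemma}
\begin{proof}
Given an elliptic datum, consider the meromorphic functions $f:\C\to A$ with
\[
f(x+1)=\sigma_1f(x),\qquad f(x+\omega)=e^{-2\pi iu}\sigma_2f(x).
\]
For generic $u$ the only holomorphic one is $0$, as one sees by triangularizing $\sigma_1,\sigma_2$. So those with poles only in $\Z+\omega\Z$ are determined by their principal part at $0$. Since $\phi(u,v+1)=\phi(u,v)$ and $\phi(u,v+\omega)=e^{-2\pi iu}\phi(u,v)$, they form exactly the space $W_u$ of \eqref{ell}. Clearly $W_sW_t\subset W_{s+t}$, and $\langle W_u,W_{-u}\rangle=0$ by the residue theorem. Now apply Lemma \ref{W}.

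Conversely, by (E1) and (E2) we may assume $\Lambda=\Z+\omega\Z$ and $\lambda(1)=0$. Then $\lambda(\omega)\ne0$, since otherwise $\tr(\rho_u(x)1)$ would be an elliptic function with a single simple pole. Rescale $u$ so that $\lambda(\omega)=-2\pi i$. By \eqref{qp} and the uniqueness above, $\rho$ is given by \eqref{ell}.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, part (1): trigonometric solutions}\label{trigsec}

\begin{ov}
Fourier expansion turns $\rho_u$ into a family of operators $R_u$ on a loop algebra. The key point is that the images of the powers of $R_u$ do not depend on $u$. The generalized eigenspaces of $R_u$ then produce the spaces $V_i$, and its Cayley transform produces the rest of the BD structure.
\end{ov}

Suppose $\Lambda$ has rank $1$. By (E1) and (E2) we may assume $\Lambda=2\pi i\Z$ and $\lambda=0$. Let $\sigma=\sigma_{2\pi i}$. Its unipotent part is $e^{2\pi i\ad b}$, where $\ad b$ is a polynomial in $\sigma$. By \eqref{qp}, $b$ is an infinitesimal symmetry. So by (E2) we may assume that $\sigma=\Ad g$ with $g$ diagonalizable.

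For $\mu\in\C$ let $A_\mu=\ker(\sigma-e^{2\pi i\mu})$. Put $z=e^x$, and consider the graded algebra
\[
\cL=\bigoplus_{\mu\in\C}\cL_\mu,\qquad\cL_\mu=e^{\mu x}A_\mu.
\]
In this subsection, $\langle f,f'\rangle$ is the constant term of $\tr(ff')$. We call $\mu$ the \emph{degree}.

By Lemma \ref{cont}, $\rho_u(x)$ preserves $A_\mu$. It acts there as $e^{\mu x}$ times the sum of $1/(z-1)$ and a Laurent polynomial in $z$. Hence, for $X\in A_{\mu_0}$,
\begin{equation}\label{four}
\rho_u(x)X=\begin{cases}-\sum_{\mu\in\mu_0+\Z}e^{\mu x}R_u^\mu X,&\re x<0,\\[2pt]\ \ \sum_{\mu\in\mu_0+\Z}e^{\mu x}(1-R_u^\mu)X,&\re x>0,\end{cases}
\end{equation}
where $R_u^\mu\in\End(A_\mu)$ equals $1$ for $\re\mu>k_0$ and $0$ for $\re\mu<-k_0$. We can take $k_0$ independent of $u$: some $k_0$ works for uncountably many $u$, and the $R_u^\mu$ are holomorphic on $\Delta$. The finitely many remaining $R_u^\mu$ are determined linearly by finitely many Laurent coefficients of $\rho_u$ at $x=0$. So they are meromorphic at $u=0$.

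Let $R_u$ be the operator on $\cL$ which acts by $R_u^\mu$ on $\cL_\mu$. Expand \eqref{op} in the region $\re x<\re y<\re y'$ and compare coefficients. We find that \eqref{op} and \eqref{un} are equivalent to
\begin{equation}\label{rb}
R_sf\cdot R_tf'=R_{s+t}\bigl(f\cdot R_tf'+R_sf\cdot f'-ff'\bigr),\qquad R_u^*=1-R_{-u}.
\end{equation}
(The first identity defines a Rota-Baxter family; see \cite{D}.) The family $1-R_u$ satisfies the same identities.

\begin{ntn}
The algebra $\cL$ is the endomorphism ring of the free graded $\C[z^{\pm1}]$-module $\mathcal V=\bigoplus_\nu e^{\nu x}\ker(g-e^{2\pi i\nu})$. A \emph{frame} is a homogeneous basis $e^{\nu_ax}\xi_a$, $1\le a\le n$, of $\mathcal V$. It identifies $\cL$ with $A[z^{\pm1}]$, and the \emph{monomial} $z^ke_{aa'}$ has degree $k+\nu_a-\nu_{a'}$.

Divide a frame into $N$ nonempty groups, whose vectors $\xi_a$ span $V_0,\dots,V_{N-1}$. Give the \emph{block} $z^kA_{ij}$ the \emph{height} $kN+j-i$. Write $\cL_{i,m}$ for the block with first index $i\in\Z/N$ and height $m$. Then $\cL_{i,m}\cL_{i+m,m'}=\cL_{i,m+m'}$, and $\cL_{i,m}$ is dual to $\cL_{i+m,-m}$. Let $\cL^{\ge0}$ and $\cL^{\le0}$ be the sums of the blocks of nonnegative and nonpositive height.

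For $\Gamma\subsetneq\Z/N$, let $\fl(\Gamma)$ be the sum of the blocks $\cL_{i,m}$ and $\cL_{i+m,-m}$ with $m\ge0$ and $i,\dots,i+m-1\in\Gamma$. It is the product of the algebras $\End(V_i\oplus\dots\oplus V_{i+m})$ over the maximal such strings. The subalgebra $\cQ=\cL^{\ge0}+\fl(\Gamma)$ is the direct sum of $\fl(\Gamma)$ and the ideal $\cQ^\perp$. The same holds for $\cL^{\le0}+\fl(\Gamma)$.
\end{ntn}

\begin{lemma}\label{tsuff}
Formula \eqref{trig} defines an associative $r$-matrix.
\end{lemma}
\begin{proof}
Take $\cL=\bigoplus_{m\in\Z}e^{mx/N}A^{(m)}$, so that the height is $N$ times the degree. Put $\Gamma_2=C(\Gamma_1)$, $\fl_j=\fl(\Gamma_j)$, $\cQ^+=\cL^{\ge0}+\fl_1$ and $\cQ^-=\cL^{\le0}+\fl_2$. Let $\pi^+:\cQ^+\to\fl_1$ and $\pi^-:\cQ^-\to\fl_2$ be the projections.

By conditions (ii) and (iii), $\Ad T$ defines an isomorphism $\theta:\fl_1\to\fl_2$ which preserves the height and the form. By (iv), $h=\sum h_i\id_{V_i}$ is central in $\fl_1$. So the spaces
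\[
Y_u=\{(f,f')\in\cQ^+\times\cQ^-\mid\pi^-f'=\theta(e^{uh}\pi^+f)\}
\]
satisfy $Y_sY_t\subset Y_{s+t}$. They also satisfy $Y_u^\perp=Y_{-u}$ for the difference of the forms on the two factors.

In height $m\ge0$, $Y_u$ is the graph of $\tau_u$, where we put $\tau_u=0$ for $m\ge N$. For generic $u$ this graph is complementary to the diagonal. By duality the same is true in negative heights. Hence $Y_u=\{(R_uf,R_uf-f)\mid f\in\cL\}$ for a unique operator $R_u$, and the two properties of $Y_u$ are the identities \eqref{rb}. In heights $m\ge0$ and $-m<0$ we have, respectively,
\begin{equation}\label{Rform}
R_u=(1-\tau_u)^{-1}\qquad\text{and}\qquad R_u=-\bigl(\tau_{-u}(1-\tau_{-u})^{-1}\bigr)^*.
\end{equation}
Summing the series \eqref{four} gives \eqref{trig}.
\end{proof}

We now return to an arbitrary solution of \eqref{rb} as above.

\begin{lemma}\label{const}
For each $k\ge1$, the spaces $\im R_u^k$ and $\im(1-R_u)^k$ are unital subalgebras of $\cL$, independent of generic $u$. The first equals $\cL^{\ge0}$ for a suitable frame and division into groups.
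\end{lemma}
\begin{proof}
Here $R_u^k$ denotes the $k$th power. By the symmetry $R_u\leftrightarrow1-R_u$, $z\leftrightarrow z^{-1}$, it suffices to treat $\cC_u=\im R_u^k$. Since $\im R_u^{k-1}$ is stable under $R_u$, induction on $k$ using \eqref{rb} gives $\cC_s\cC_t\subset\cC_{s+t}$. Also
\[
\cC_{-u}^\perp=\ker(1-R_u)^k\subset\cC_u.
\]
Only finitely many graded pieces of $\cC_u$ vary with $u$, and they vary meromorphically. So the limit $\cC=\lim_{u\to0}\cC_u$ exists in a product of Grassmannians. It is a graded subalgebra with $\cC^\perp\subset\cC$, and each $\cC_u$ is a $\cC$-bimodule.

Let $U_0$ be the $\C[z]$-span of a frame. The real parts of the degrees in $\cC$ are bounded below, so $U_0+\cC U_0$ is a finitely generated graded $\C[z]$-module. A homogeneous basis of it is a frame in which $\cC\subset A[z]$. Then $zA[z]\subset\cC^\perp\subset\cC$.

The image $J$ of $\cC^\perp$ in $A[z]/zA[z]=A$ is a graded subalgebra on which the trace form vanishes. So $\tr X^j=0$ for $X\in J$ and $j\ge2$, and $J$ is nilpotent. After a homogeneous change of frame, $J$ is strictly upper triangular. The image $J^\perp$ of $\cC$ then contains all upper triangular matrices, so it is a block upper triangular algebra. This says that $\cC=\cL^{\ge0}$.

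Finally, $\cC$ contains every $e_{aa}$, so the graded $\cC$-bimodule $\cC_u$ is spanned by monomials. There are only finitely many such possibilities for $\cC_u$. Hence $\cC_u$ is constant, and it equals $\cC$.
\end{proof}

\begin{lemma}\label{tnec}
If $\Lambda$ has rank $1$, then $r$ is equivalent to a solution of the form \eqref{trig}.
\end{lemma}
\begin{proof}
We take $u$ generic throughout.

\emph{The spaces $V_i$.} For large $k$ put $\cP^+=\im R_u^k$ and $\cP^-=\im(1-R_u)^k$. By Lemma \ref{const} these are subalgebras independent of $u$. The ideals $\cN^+=(\cP^+)^\perp$ and $\cN^-=(\cP^-)^\perp$ are the generalized eigenspaces of $R_u$ for the eigenvalues $1$ and $0$. The subalgebra $\cH=\cP^+\cap\cP^-$ is the sum of the other generalized eigenspaces. So
\[
\cL=\cN^+\oplus\cH\oplus\cN^-,\qquad\cP^\pm=\cH\oplus\cN^\pm.
\]
Choose a frame with $\cP^+=\cL^{\ge0}$. Through the isomorphism $\cH\cong\cP^+/\cN^+$, lift the $e_{aa}$ to orthogonal idempotents $\varepsilon_a\in\cH$ of degree zero. The element $\sum_a\varepsilon_ae_{aa}\in1+\cN^+$ has degree zero, is invertible in $\cP^+$, and conjugates $e_{aa}$ to $\varepsilon_a$. Changing the frame by this element, we may assume $e_{aa}\in\cH$ for all $a$. Then $\cH$ and $\cN^-$ are spanned by monomials. Hence $\cN^+$, $\cH$ and $\cN^-$ are the parts of $\cL$ of positive, zero and negative height.

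\emph{The sets $\Gamma_j$.} The subalgebra $\cQ^+=\im R_u$ is independent of $u$ and contains $\cL^{\ge0}$, so it is a sum of blocks. Suppose it contains $\cL_{i+m,-m}$ with $m>0$. Multiplying by blocks of positive height shows that it contains $\cL_{j+1,-1}$ for $j=i,\dots,i+m-1$, and these generate $\cL_{i+m,-m}$. So $\cQ^+=\cL^{\ge0}+\fl(\Gamma_1)$, where $\Gamma_1=\{j\mid\cL_{j+1,-1}\subset\cQ^+\}$. This is a proper subset since $\cQ^+\ne\cL$. In the same way $\cQ^-=\im(1-R_u)=\cL^{\le0}+\fl(\Gamma_2)$. Write $\fl_j=\fl(\Gamma_j)$ and $\cJ^\pm=(\cQ^\pm)^\perp$. By \eqref{rb}, $\cJ^+=\ker(1-R_u)$ and $\cJ^-=\ker R_u$.

\emph{The Cayley transform.} The rule $R_uf\mapsto(R_u-1)f$ therefore defines a bijection
\[
\Theta_u:\fl_1=\cQ^+/\cJ^+\longrightarrow\cQ^-/\cJ^-=\fl_2.
\]
If $F=f\cdot R_tf'+R_sf\cdot f'-ff'$, then $R_sf\cdot R_tf'=R_{s+t}F$ and $(R_s-1)f\cdot(R_t-1)f'=(R_{s+t}-1)F$. So Lemma \ref{fe}(i) applies, and $\Theta_u(X)=\theta(e^{uh}X)$. Here $h=\sum h_i\id_{V_i}$ is central in $\fl_1$, which means that $h_i=h_{i+1}$ for $i\in\Gamma_1$.

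The operator $R_u$ is invertible on $\cH$ and on $\cN^+$. On $\fl_1\cap\cP^+$ we have $\Theta_u=1-R_u^{-1}$. So $\theta(\cH)=\cH$ and $\theta(\fl_1\cap\cN^+)\subset\cN^+$.

On a simple factor $\End(V_i\oplus\dots\oplus V_{i+m})$ of $\fl_1$, the map $\theta$ is conjugation by a linear isomorphism onto some $V_j\oplus\dots\oplus V_{j+m'}$. Since $\theta(\cH)=\cH$, this isomorphism maps summands onto summands. Since $\theta(\fl_1\cap\cN^+)\subset\cN^+$, it preserves their order. Taken together, these isomorphisms give $T$ and $C$ as in Definition \ref{bddef}(ii), with $C(i+1)=C(i)+1$ for $i\in\Gamma_1$ and $\theta=\Ad T$.

\emph{The formula.} We now have $1-R_u^{-1}=\tau_u$ on $\cP^+$. This gives the first formula in \eqref{Rform}, and $R_u^*=1-R_{-u}$ gives the second. Since $R_u$ is unipotent on $\cN^+$, the operator $\tau_u$ is nilpotent there. So $\Gamma_1$ contains no orbit of $C$. Next, $1-\tau_u$ is invertible on $\cH$. If the $h_i$ summed to zero over an orbit, then $\tau_u$ would fix a nonzero combination of the $\id_{V_i}$ in that orbit. So these sums are nonzero, and we have a generalized associative BD structure.

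It remains to compare the two gradings. Let $b$ be the matrix with $b\xi_a=-(\nu_a+i/N)\xi_a$ for $\xi_a\in V_i$, $0\le i<N$. On a monomial of degree $\mu$ and height $m$, the operator $\ad b$ acts by $m/N-\mu$. Since $R_u$ preserves both degree and height, $b$ is an infinitesimal symmetry. By \eqref{four} and \eqref{Rform}, $e^{x\ad b}\rho_u(x)$ is the solution \eqref{trig}.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, part (1): rational solutions}\label{ratsec}

\begin{ov}
We first remove exponential factors, so that the $W_u$ consist of Laurent polynomials. We then place all of them in one maximal order at infinity.
\end{ov}

\begin{lemma}\label{poly}
If $\Lambda=0$, then $\rho_u(x)=e^{\lambda ux}e^{x\ad b}(\id/x+q_u(x))$. Here $\lambda\in\C$, $b$ is a semisimple infinitesimal symmetry, and $q_u$ is a polynomial whose degree is bounded independently of $u$.
\end{lemma}
\begin{proof}
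Here $\tilde Z=\C[w]$. Let $F_u=\C[x^{\pm1}]W_u\cap A[[x]]$. It is a free $\C[x]$-module of rank $n^2$ containing all $x\rho_u(x)X$. It is also the union of the finite-dimensional $\partial$-stable spaces $x^k\C[w]W_u\cap A[[x]]$. So $F_u$ is the sum of the generalized eigenspaces of $\partial$.

The eigenspace for $\mu$ is $e^{\mu x}$ times a subspace of $A[x]$ stable under $x$ and $\partial$. Such a subspace equals $A_\mu(u)[x]$ for some $A_\mu(u)\subset A$. The dimensions of the $A_\mu(u)$ add up to $n^2$, and the values of $F_u$ at $0$ span $A$. Hence $A=\bigoplus_\mu A_\mu(u)$.

Let $D_u$ act by $\mu$ on $A_\mu(u)$. Since $F_sF_t\subset F_{s+t}$, Lemma \ref{fe}(ii) gives $D_u=\lambda(u)+\ad b$, with $b$ semisimple. Thus $\rho_u(x)=e^{xD_u}(\id/x+q_u(x))$ with $q_u$ polynomial. By \eqref{un}, $\rho_u(x)$ is also a rational function times $e^{xD_u}$, in this order. So its components between different eigenspaces of $\ad b$ vanish, and $b$ is an infinitesimal symmetry.

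Next, $\psi_u(x)=x\tr(\rho_u(x)1)$ is $e^{\lambda(u)x}$ times a nonzero polynomial. The linear dependence of $\psi_u,\partial\psi_u,\dots,\partial^m\psi_u$ is the vanishing of a Wronskian, an analytic condition on $u$. For some $m$ it holds for uncountably many $u$, and so for all $u$. Take the least such $m$. For generic $u$ the unique monic relation of order $m$ is $(\partial-\lambda(u))^m\psi_u=0$, and by Cramer's rule its coefficients are meromorphic in $u$. So the additive function $\lambda(u)$ is linear. The coefficients of $q_u$ are now holomorphic on $\Delta$, and the same uncountability argument bounds its degree.
\end{proof}

Orthogonal complements below are taken in $A[x^{\pm1}]$, for the residue form.

\begin{lemma}\label{order}
Let $\cB\subset x^kA[w]$ be a $\partial$-stable subalgebra with $\cB^\perp\cap A[x]\subset\C1$. After a constant conjugation, there are a diagonal matrix $d$ with entries in $\{0,1\}$ and $G\in GL_n(\C[x])$ such that
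\[
G(0)=1,\qquad G^{-1}\cB G\subset\cM_d,\qquad G^{-1}G'\in\cM_d.
\]
\end{lemma}
\begin{proof}
The $\C[w]$-module $U=\C[w]^n+\cB\,\C[w]^n\subset\C[x^{\pm1}]^n$ is finitely generated and is stable under $\cB$ and $\partial$. By Birkhoff factorization, $U=Gx^d\,\C[w]^n$ with $G\in GL_n(\C[x])$ and $d$ an integer diagonal matrix. A constant conjugation makes $G(0)=1$. With $\cM_d=x^dA[w]x^{-d}$, the two stability properties give the two inclusions.

Now $w^2\cM_d=\cM_d^\perp\subset G^{-1}\cB^\perp G$, so $w^2\cM_d$ contains no off-diagonal matrix unit. Hence any two entries of $d$ differ by at most $1$. Adding a scalar to $d$ does not change $\cM_d$.
\end{proof}

\begin{lemma}\label{ratl}
Formula \eqref{rat} defines an associative $r$-matrix. If $\Lambda=0$, then $r$ is equivalent to a solution of this form with $G$ polynomial.
\end{lemma}
\begin{proof}
Fix $d$ and $p\in\cM_d\cap A[x]$, and let $G'=Gp$, $G(0)=1$. For a subspace $L\subset\bA$, put
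\[
W(L)=\{GfG^{-1}\mid f\in\cM_d,\ \bar f\in L\}.
\]
The map $f\mapsto\bar f$ has kernel $w^2\cM_d=\cM_d^\perp$, and it is compatible with products and with the forms. We have $\cM_d+A[x]=A[x^{\pm1}]$ and $w^2\cM_d\cap A[x]=0$. So $W(L)$ is complementary to $A[[x]]$ iff $L$ is complementary to $\bD_d$. Further, $\partial(GfG^{-1})=G(f'+[p,f])G^{-1}$, and
\[
\overline{f'+[p,f]}=[\eta,\bar f],\qquad\eta=\eps d+\bar p.
\]
So $W(L)$ is $\partial$-stable iff $[\eta,L]\subset L$. By Lemma \ref{W}, the conditions of Definition \ref{ratdef} therefore say exactly that the $W(L_u)$ are the spaces $W_u$ of an associative $r$-matrix. This $r$-matrix is \eqref{rat}.

Conversely, let $\Lambda=0$. By Lemma \ref{poly} and (E2) we may assume $W_u\subset x^kA[w]$ with $k$ fixed. Then $W_u^\perp=W_{-u}$. Let $\cB=\sum_{u\in\Delta}W_u$. By analyticity, the sum over any nonempty open subset of $\Delta$ is the same, so $\cB$ is an algebra. Since $\cB^\perp\subset W_u$, Lemma \ref{order} applies. Put $p=G^{-1}G'$. From $G^{-1}W_{-u}G\subset\cM_d$ we get $G^{-1}W_uG\supset w^2\cM_d$. So $W_u=W(L_u)$ for a meromorphic family of subspaces $L_u\subset\bA$. As a map to a Grassmannian, this family extends holomorphically to $u=0$.
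\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (1)]
Combine Proposition \ref{pole} with Lemmas \ref{nopole}, \ref{cont}, \ref{elll}, \ref{tsuff}, \ref{tnec} and \ref{ratl}. The solutions of types (b), (c), (d) are nondegenerate because they have residue $P$ at $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, parts (2) and (3)}\label{lastsec}

\begin{ov}
Parts (2a) and (3b) are read off from the block diagonal part of \eqref{trig}. For (2b) we show that $L_u$ is the orbit of $L_0$ under a one-parameter group. Part (3a) follows from a trace computation in the normal forms.
\end{ov}

\begin{proof}[Proof of Theorem \ref{mt}, parts (2a) and (3b)]
Let $r^\circ=P_0/(e^v-1)-q_0(u)$ be the component of \eqref{trig} in $A^{(0)}\ot A^{(0)}$. The remainder $r-r^\circ$ is entire in $u$, and its first factor lies in $\bigoplus_{0<m<N}A^{(m)}$. The operator $r^\circ$ preserves each $V_j\ot V_i$, and it vanishes there if $i$ and $j$ lie in different orbits of $C$.

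Suppose the orbit of $i$ has length $\ell$. Let $c\ne0$ be the sum of the $h_j$ over it, and let $M=T^\ell|_{V_i}$. On $V_i\ot V_i$,
\[
r^\circ=\Bigl(\frac1{e^v-1}-\frac H{1-H}\Bigr)P,\qquad H=e^{cu}\,M\ot M^{-1}.
\]
Let $\Pi\ne0$ be the projection onto the generalized $1$-eigenspace of $M\ot M^{-1}$. The residue of $r$ at $u=0$ on $V_i\ot V_i$ is $c^{-1}\Pi P$. So a solution of Laurent type has a single orbit and $\dim V_i=1$. Conversely, in that case $-\tau_u(1-\tau_u)^{-1}=(e^{cu}-1)^{-1}\sum_{k=1}^N\tau_u^k$ on $A^{(0)}$. This has a simple pole with residue $X\mapsto c^{-1}\tr(X)1$, which proves (2a).

The component of $\Sigma=r(u,v)r(-u,v)$ in $A^{(0)}\ot A^{(0)}$ equals $r^\circ(u,v)r^\circ(-u,v)$ plus an entire function of $u$. Since $PH(-u)P=H(u)^{-1}$, on $V_i\ot V_i$ we get
\[
r^\circ(u,v)r^\circ(-u,v)=\frac{e^v}{(e^v-1)^2}-\frac H{(1-H)^2}.
\]
Its polar part at $u=0$ is $-(cu+\beta)^{-2}\Pi$, where $\beta$ is the nilpotent logarithm of $M\ot M^{-1}$ on the image of $\Pi$. If the QYBE holds, then $\Sigma$ is a scalar by Proposition \ref{qcrit}. This forces a single orbit, $\Pi=1$ and $\beta=0$. So $C$ is transitive and $M$ is a scalar, and hence so is $T^N$.

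Conversely, under these conditions we can use $T$ to write $\C^n=\C^N\ot V_0$ with $T=T_0\ot1$. Then $r$ is the tensor product of the permutation operator of $V_0$ and a solution \eqref{trig} on $\C^N$ with transitive $C$. The latter is of Laurent type by (2a). Both factors satisfy the QYBE, the second by (3a), which is proved below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (2b)]
Write $\bD=\bD_d$. Let $(d,L)$ be an associative Stolin pair. The first three conditions of Definition \ref{ratdef} are clear, since $\eps$ is central and $\eta\in L+\C\eps$. Consider the map
\[
L\oplus\bD\to\bA,\qquad(l,y)\mapsto(1+u\eps/n)l+y.
\]
At $u=0$ its kernel is spanned by $(1,-1)$ and its image is $1^\perp$. Its $u$-derivative sends $(1,-1)$ to $\eps/n$, and $\langle\eps/n,1\rangle=1$. So it is invertible for small $u\ne0$, and the inverse has a simple pole with residue $f\mapsto\langle f,1\rangle(1,-1)$. This gives the fourth condition, and also $\rho_u(x)X=\tr(X)/u+O(1)$, which is \eqref{laur}.

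Conversely, let $(d,\eta,L_u)$ be a rational datum whose solution is of Laurent type, and put $L=L_0$. The polar part of $\rho_u(x)$ at $u=0$ is independent of $x$. So the projection of $\bA$ onto $L_u$ along $\bD$ has the form $f\mapsto\kappa\langle f,1\rangle u^{-1}1+O(1)$ with $\kappa\ne0$. Hence $L$ contains $1$ and maps onto $1^\perp/\bD$, so that $L\cap\bD=\C1$. Thus $(d,L)$ is an associative Stolin pair. Let $\eta_0$ be the element attached to it, and write $\eta=\eta_0+\eta_1$ with $\eta_1\in\bD$.

Choose a holomorphic $g(u)\in L_u$ with $g(0)=1$, and put $\xi=g'(0)$. By dimension, $L_u=g(u)L=Lg(u)$ and $L_{s+t}=g(s)L_t$. Differentiating gives $[\xi,L]\subset L$ and $L_u=e^{u\xi}L$. We may change $\xi$ by an element of $L$, so we may assume $\xi=c\eps+\xi_1$ with $c\in\C$ and $\xi_1\in\bD$.

The elements $\eta_0,\eta_1,\xi_1$ all normalize both $L$ and $\bD$, and $\eta_0\in L+\C\eps$. So $[\eta_0,\eta_1]$ and $[\eta_0,\xi_1]$ lie in $L\cap\bD=\C1$. Dividing $[\eta,g(u)]\in L_u$ by $u$ and letting $u\to0$ shows the same for $[\eta,\xi_1]$. Commutators are traceless, so all three vanish. Thus $\eta_0,\eta_1,\xi_1$ commute with one another and normalize every $L_u$.

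An element of $\bD$ commuting with $\eta$ has the form $\bar y$, where $y\in\cM_d\cap A[x]$ and $y'+[p,y]=0$. Then $GyG^{-1}$ is a constant matrix. If $\bar y$ normalizes every $L_u$, this matrix normalizes every $W_u$, so it is an infinitesimal symmetry. Applying (E2) with the symmetry given by $-\eta_1$ replaces $\eta$ by $\eta_0$. Applying (E3) with the symmetry given by $-\xi_1$ replaces $L_u$ by $(1+cu\eps)L$. Here $c\ne0$, since $L_u\cap\bD=0$ for $u\ne0$. Rescaling $u$ makes $c=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (3a)]
We may assume $n>1$. By part (1) and Propositions \ref{pole} and \ref{qcrit}(i), we may also assume that $r$ is a constant multiple of a solution of type (b), (c) or (d).

We claim that $\tr(\rho_u(x)X)$ is independent of $x$ when $\tr X=0$. In type (b) this function is entire and has multipliers $1$ and $e^{-2\pi iu}$, so it vanishes. In type (c) only the term $q_0(u)$ of \eqref{trig} contributes. In type (d) the function lies in $\tr\cM_d=\C[w]$ and is regular at $x=0$.

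Hence $(\tr\ot\pr)r_0(v)$ is constant. By unitarity, so is $(\pr\ot\tr)r_0(v)$. Thus $\frac d{dv}(r_0-\bar r_0)$ is a scalar, and Proposition \ref{qcrit}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lift}]
Put $Z_0=\C\oplus w^2\C[w]$. Consider a rational datum with $G$ polynomial whose solution satisfies \eqref{laur}, and the algebra $W_0=W(L_0)$. It contains $Z_0$. The traces of its elements lie in $\C[w]$ and have no residue, so they lie in $Z_0$. Hence
\[
W_0=Z_0\oplus\bigl(W_0\cap\mathfrak{sl}_n[x^{\pm1}]\bigr).
\]
For traceless $X$, the limit of $\rho_u(x)X$ at $u=0$ lies in $W_0$. Since $W_0\cap A[x]=\C1$, it follows that the second summand is the space $\overline W$ attached to $\bar r_0$.

Suppose that $r$ lifts $\bar r$. Then $r$ has residue $P$ at $v=0$. We have $\Lambda=0$, since by \eqref{qp} any other pole would be a pole of $\bar r$. In Lemma \ref{poly} the matrix $b$ is a scalar, since $\bar r$ is rational, and the factor $e^{\lambda uv}$ does not affect $\bar r_0$. So the previous paragraph applies, and $Z_0\oplus\overline W$ is an algebra.

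Conversely, suppose that $\cB=Z_0\oplus\overline W$ is an algebra. It is $\partial$-stable, $\cB\cap A[x]=\C1$, and $\cB^\perp=\cB$ by unitarity of $\bar r$. By Lemma \ref{order}, $\cB=W(L)$ for an associative Stolin pair $(d,L)$, and $\eta=\eps d+\overline{G^{-1}G'}$ normalizes $L$. As in the proof of (2b), this $\eta$ and $L_u=(1+u\eps/n)L$ form a rational datum whose solution satisfies \eqref{laur}. It has $W_0=\cB$, so $\bar r_0=\bar r$.
\end{proof}

\end{document}
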